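\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\def\CA{{\mathcal A}}
\def\CE{{\mathcal E}}
\def\CO{{\mathcal O}}
\def\CP{{\mathcal P}}
\def\CR{{\mathcal R}}
\def\Ker{\operatorname{Ker}\nolimits}
\def\End{\operatorname{End}\nolimits}
\def\Card{\operatorname{Card}\nolimits}
\def\ls#1#2{{\,^{#1}\!#2}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A filtration of the algebra of essential relations]
{A filtration of the algebra of essential relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\CE$ be the algebra of essential relations on a set of cardinality~$n$,
over a commutative ring~$k$. Bouc and Th\'evenaz found a nilpotent ideal $N$
of~$\CE$ such that $\CE/N$ is a product of matrix algebras over the group
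algebras of automorphism groups of posets. We give a short proof of their theorem.
We filter $\CE$ by the number of pairs in a relation and show that $N$ is the
annihilator of the associated graded module. The structure of $\CE/N$ is then read
off from the action on this module. The argument also shows that $N^{n^2-n+1}=0$.
\end{abstract}

\maketitle


\section{Introduction}

\noindent
Fix a commutative ring $k$ and a set $X$ with $n$ elements.
The product of two subsets $U\subseteq X\times Y$ and $V\subseteq Y\times Z$ is
$$UV=\{(x,z) \mid (x,y)\in U \text{ and } (y,z)\in V \text{ for some } y\in Y\}\,.$$
The subsets of $X\times X$, called {\it relations\/}, form a monoid for this product,
and we denote its $k$-algebra by~$\CR$.
A relation is {\it essential\/} if it cannot be written $UV$ with
$U\subseteq X\times Y$, $V\subseteq Y\times X$ and $\Card(Y)<n$.
The remaining relations span an ideal of~$\CR$, and the quotient by this ideal is the
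{\it essential algebra\/}~$\CE$. Thus the essential relations form a basis of~$\CE$,
and all other relations are zero in~$\CE$.

Let $\Sigma$ be the symmetric group of~$X$, let $\CO$ be the set of (partial) orders
on~$X$, and let $\Sigma_R$ be the stabilizer in~$\Sigma$ of $R\in\CO$.
The main result of Bouc and Th\'evenaz \cite[Theorems 5.3 and~7.5]{BT1} is that an
explicitly given submodule $N$ of~$\CE$ is a nilpotent ideal, and that
$$\CE/N\cong\prod_{R\in[\Sigma\backslash\CO]} M_{|\Sigma:\Sigma_R|}(k\Sigma_R)\,,$$
where $[\Sigma\backslash\CO]$ contains one order from each $\Sigma$-orbit.
The simple modules and the radical of~$\CE$ follow, and the result underlies their
later work on Boolean matrices~\cite{BT2}.
Their proof has several stages. They check that $N$ is an ideal, and obtain its
nilpotence from Wedderburn's theorem and a trace argument over~$\mathbb Q$, passing
from there to~$\mathbb Z$ and to~$k$. They then determine a basis of~$\CE/N$,
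construct orthogonal idempotents by M\"obius inversion in a lattice of orders,
and establish the isomorphism by comparing ranks.

We replace these stages by the study of a single module.
Multiplying a relation by an essential one cannot decrease its cardinality.
Hence $\CE$ is filtered by cardinality, and the annihilator of the associated graded
module~$M$ is automatically a nilpotent ideal. On~$M$, a reflexive relation acts as a
diagonal matrix of zeros and ones, and the idempotents we need are coordinate
projections. A triangularity argument then identifies the annihilator with~$N$ and
gives the quotient at the same time. The result is Theorem~\ref{main}, which is the
theorem of~\cite{BT1} for the same ideal and over any~$k$, together with a bound for
the nilpotency index. Its proof uses no outside result except Hall's marriage theorem,
which is applied just as in~\cite{BT1}.

The method comes from the representation theory of monoids.
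For a $\mathcal J$-trivial monoid, such as the monoid of reflexive relations,
Denton, Hivert, Schilling and Thi\'ery \cite[Section~3]{DHST}, following Norton,
find the simple modules by filtering the regular module. They also show that the
radical is spanned by the differences between elements and their idempotent powers,
a special case of~\cite{AMSV}. Our order $\lambda(S)$ plays the role of their idempotent
$\operatorname{lfix}(S)$. Our contribution is to carry this out for~$\CE$, where the
permutations are present, so that it yields the whole structure theorem.
The triangular change of basis is of the kind used by Solomon~\cite{So} for semilattices
and by Steinberg~\cite{St} for inverse semigroups. The passage from reflexive relations
and permutations to relations containing a permutation is studied in~\cite{GV}.
Finally, the groups $\Sigma_R$ are known to be maximal subgroups of the monoid of
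relations~\cite{MP}, so that over a field the simple modules can also be approached
through the general theory described in~\cite{GMS}.


\section{Essential relations}

\noindent
As in~\cite{BT1}, the {\it columns\/} of a relation $S$ are the sets
${}_xS=\{y\in X\mid (x,y)\in S\}$, for $x\in X$.
We identify $\sigma\in\Sigma$ with the relation $\{(\sigma(x),x)\mid x\in X\}$,
which is written $\Delta_\sigma$ in~\cite{BT1}. This makes $\Sigma$ a subgroup of the
monoid of relations, whose identity is the diagonal~$\Delta$.
Multiplying by a permutation, on either side, preserves both the cardinality of a
relation and the property of being essential. We have
$${}_{\sigma(x)}(\sigma S)={}_xS \qquad\text{and}\qquad
\ls\sigma S:=\sigma S\sigma^{-1}=\{(\sigma(x),\sigma(y))\mid (x,y)\in S\}\,.$$

We use Hall's theorem~\cite{Ha} in the following form.
{\it If $(B_x)_{x\in X}$ is a family of subsets of~$X$ such that
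$\Card(\bigcup_{x\in A}B_x)\geq\Card(A)$ for all $A\subseteq X$, then there is a
permutation $\pi$ of~$X$ with $\pi(x)\in B_x$ for all~$x$.}

Our first lemma and its proof are taken from \cite[Sections 2 and~3]{BT1}.

\begin{lemma}\label{basic}
Let $S$ be a relation on~$X$.
\begin{itemize}
\item[(a)] If $S$ is essential, then its $n$ columns are distinct.
Consequently the relations $\sigma S$, for $\sigma\in\Sigma$, are distinct.
\item[(b)] If $S$ is essential, then $S=Q\sigma$ for some reflexive essential
relation~$Q$ and some $\sigma\in\Sigma$.
\item[(c)] If $S$ is reflexive and transitive, then $S$ is essential if and only if
it is an order.
\end{itemize}
\end{lemma}

\begin{proof}
Call a subset $A\times B$ of $X\times X$ a {\it block}.
By the definition of the product, factoring $S$ through a set~$Y$ amounts to writing
$S$ as a union of blocks indexed by~$Y$. So $S$ is essential exactly when it is not a
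union of fewer than $n$ blocks.

(a) The relation $S$ is the union of the $n$ blocks $\{x\}\times{}_xS$, and two of them
merge into one if two columns coincide. The second assertion follows from the first,
because ${}_{\sigma(x)}(\sigma S)={}_xS$.

(b) Let $A\subseteq X$ and $B=\bigcup_{x\in A}{}_xS$.
Then $S$ is the union of the blocks $S\cap(\{x\}\times X)$ for $x\notin A$ and
$S\cap(X\times\{y\})$ for $y\in B$. Hence $n-\Card(A)+\Card(B)\geq n$.
Hall's theorem gives $\pi\in\Sigma$ with $(x,\pi(x))\in S$ for all~$x$.
So $S$ contains $\sigma=\pi^{-1}$, and we take $Q=S\sigma^{-1}$.

(c) If $S$ contains $(a,b)$ and $(b,a)$ with $a\neq b$, then ${}_aS={}_bS$ by
transitivity, so $S$ is not essential. If $S$ is an order, then by antisymmetry a block
contained in~$S$ meets $\Delta$ at most once, so at least $n$ blocks are needed.
\end{proof}

We now attach to each essential relation $S$ the relation which compares its columns:
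$$\lambda(S)=\{(x,y)\in X\times X \mid {}_xS\supseteq{}_yS\}\,.$$
This is the usual residual of $S$ by itself. It is an order, by Lemma~\ref{basic}(a).

\begin{lemma}\label{lambda}
Let $S$ be an essential relation.
\begin{itemize}
\item[(a)] A relation $Q$ satisfies $QS\subseteq S$ if and only if $Q\subseteq\lambda(S)$.
\item[(b)] $\lambda(\sigma S)=\ls\sigma{\lambda(S)}$ for all $\sigma\in\Sigma$.
\item[(c)] If $S$ is an order, then $\lambda(S)=S$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because ${}_x(QS)$ is the union of the columns ${}_yS$ with $(x,y)\in Q$,
and (b) holds because ${}_{\sigma(x)}(\sigma S)={}_xS$.
If $S$ is an order, then $S\subseteq\lambda(S)$ by transitivity, while
$(x,y)\in\lambda(S)$ implies $y\in{}_yS\subseteq{}_xS$. This gives~(c).
\end{proof}


\section{A graded module}

\noindent
Let $\CE_d$ be the $k$-submodule of~$\CE$ spanned by the essential relations of
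cardinality at least~$d$. Since an essential relation contains a permutation, we have
$$\CE=\CE_n\supseteq\CE_{n+1}\supseteq\cdots\supseteq\CE_{n^2+1}=0\,.$$
The $k$-module
$$M=\bigoplus_{d=n}^{n^2}\CE_d/\CE_{d+1}$$
is free. It has one basis element $[S]$ for each essential relation~$S$, namely the
class of~$S$ in the summand with $d=\Card(S)$.

\begin{lemma}\label{action}
Each $\CE_d$ is a left ideal of~$\CE$, so that $M$ is a left $\CE$-module.
If $\sigma\in\Sigma$ and if $Q$ is any reflexive relation, then
$$\sigma\cdot[S]=[\sigma S] \qquad\text{and}\qquad
Q\cdot[S]=\begin{cases} [S] &\text{if } Q\subseteq\lambda(S)\,,\\
0&\text{otherwise}\,.\end{cases}$$
\end{lemma}

\begin{proof}
Let $S$ be essential of cardinality~$d$. Then so is $\sigma S$.
As $Q$ is reflexive, $QS$ contains~$S$, and by Lemma~\ref{lambda}(a) equality holds
exactly when $Q\subseteq\lambda(S)$. Otherwise $QS$ has more than $d$ elements, so its
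image in~$\CE$ (possibly zero) lies in~$\CE_{d+1}$.
The products $Q\sigma$ span~$\CE$ by Lemma~\ref{basic}(b), and all the assertions follow.
\end{proof}

Let $\rho:\CE\to\End_k(M)$ be the corresponding algebra homomorphism.
We abbreviate $\rho(\sigma)$ to~$\sigma$.
For $R\in\CO$, define a coordinate projection $p_R\in\End_k(M)$ by
$$p_R[S]=\begin{cases} [S] &\text{if } \lambda(S)=R\,,\\
0&\text{otherwise}\,.\end{cases}$$
The $p_R$ are orthogonal idempotents and their sum is the identity.

\begin{lemma}\label{projections}
The following hold in $\End_k(M)$.
\begin{itemize}
\item[(a)] $\displaystyle\rho(Q)=\sum_{R\in\CO,\;Q\subseteq R}p_R\;$ for every
reflexive relation~$Q$.
\item[(b)] $\sigma\,p_R=p_{\ls\sigma R}\,\sigma$ for all $\sigma\in\Sigma$ and $R\in\CO$.
\item[(c)] The elements $p_R\,\sigma$, for $(R,\sigma)\in\CO\times\Sigma$, are linearly
independent over~$k$.
\end{itemize}
\end{lemma}

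\begin{proof}
Part (a) restates the second formula of Lemma~\ref{action}, and (b) follows from the
first formula and Lemma~\ref{lambda}(b).

(c) Suppose that $\sum_{R,\sigma}c(R,\sigma)\,p_R\,\sigma=0$, with $c(R,\sigma)\in k$.
Evaluating at $[S]$ gives
$$\sum_{\sigma\in\Sigma}c\big(\lambda(\sigma S),\sigma\big)\,[\sigma S]=0\,.$$
The basis elements $[\sigma S]$ are distinct by Lemma~\ref{basic}(a), so
$c(\lambda(\sigma S),\sigma)=0$ for every $\sigma$ and every essential~$S$.
Given $(R,\sigma)$, take $S=\sigma^{-1}R$, which is essential by Lemma~\ref{basic}(c).
Since $\lambda(R)=R$, we get $c(R,\sigma)=0$.
\end{proof}

Let $\CA$ be the $k$-submodule of $\End_k(M)$ with basis the elements $p_R\,\sigma$.
By Lemma~\ref{projections}(b), it is a subalgebra. It is the algebra of the groupoid
defined by the action of $\Sigma$ on~$\CO$, and we decompose it by the standard
computation with matrix units (compare \cite[Theorem~7.5]{BT1} and~\cite{St}).

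\begin{proposition}\label{matrices}
There is an isomorphism of $k$-algebras
$$\CA\cong\prod_{R\in[\Sigma\backslash\CO]} M_{|\Sigma:\Sigma_R|}(k\Sigma_R)\,.$$
\end{proposition}

\begin{proof}
For each $R\in[\Sigma\backslash\CO]$, choose a set $[\Sigma/\Sigma_R]$ of left coset
representatives containing the identity. For $s,t\in[\Sigma/\Sigma_R]$ and
$g\in\Sigma_R$, put
$$e_R(s,g,t)=s\,g\,p_R\,t^{-1}=p_{\ls sR}\;s\,g\,t^{-1}\,.$$
Every basis element $p_T\,\sigma$ of~$\CA$ occurs exactly once in this way: the equation
$T=\ls sR$ determines $R$ and~$s$, and then $\sigma^{-1}s=tg^{-1}$ determines $t$ and~$g$.

Consider a second such element $e_{R'}(s',g',t')$. By Lemma~\ref{projections}(b), the
product $p_R\,t^{-1}s'\,p_{R'}$ vanishes unless $t^{-1}s'$ carries $R'$ to~$R$.
This happens only if $R'=R$ and $s'=t$, and the product is then~$p_R$.
Since $\Sigma_R$ commutes with~$p_R$, we obtain
$$e_R(s,g,t)\,e_{R'}(s',g',t')=
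\begin{cases} e_R(s,gg',t') &\text{if } R'=R \text{ and } s'=t\,,\\
0&\text{otherwise}\,.\end{cases}$$
So we get an isomorphism by sending $e_R(s,g,t)$ to the matrix, in the factor indexed
by~$R$, with $g$ in position $(s,t)$ and zeros elsewhere.
\end{proof}


\section{The algebra of permuted orders}

\noindent
We write $\overline Q$ for the transitive closure of a reflexive relation~$Q$, that is,
the smallest transitive relation containing~$Q$. We can now prove the theorem of Bouc
and Th\'evenaz, with the addition of the exponent in~(a).

\begin{theorem}\label{main}
Let $k$ be any commutative ring. Let $N$ be the $k$-submodule of~$\CE$ spanned by the
elements $(Q-\overline Q)\sigma$, where $Q$ is a reflexive essential relation and
$\sigma\in\Sigma$.
\begin{itemize}
\item[(a)] $N$ is the annihilator of~$M$. It is a two-sided ideal of~$\CE$ and
$N^{n^2-n+1}=0$. In particular $N$ lies in the Jacobson radical~$J(\CE)$.
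\item[(b)] The classes of the relations $R\sigma$, for $(R,\sigma)\in\CO\times\Sigma$,
form a $k$-basis of the algebra $\CP=\CE/N$.
\item[(c)] The map $\rho$ induces an isomorphism of $k$-algebras
$$\CP\cong\CA\cong\prod_{R\in[\Sigma\backslash\CO]} M_{|\Sigma:\Sigma_R|}(k\Sigma_R)\,.$$
\end{itemize}
\end{theorem}

\begin{proof}
An order contains $Q$ if and only if it contains~$\overline Q$.
So $\rho(Q)=\rho(\overline Q)$ by Lemma~\ref{projections}(a), and $\rho$ induces a
$k$-linear map $\overline\rho:\CE/N\to\End_k(M)$.

By Lemma~\ref{basic}(b), an essential relation has the form $Q\sigma$ with $Q$ reflexive
and essential, so it is congruent to $\overline Q\sigma$ modulo~$N$.
By Lemma~\ref{basic}(c), $\overline Q$ is either an order or zero in~$\CE$.
Therefore the elements $R\sigma$, for $(R,\sigma)\in\CO\times\Sigma$, span $\CE/N$.
Their images are
$$\rho(R\sigma)=p_R\,\sigma+\sum_{T\in\CO,\;R\subsetneq T}p_T\,\sigma\,.$$
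If the orders are listed by increasing cardinality, this is a unitriangular
transformation of the basis $(p_R\,\sigma)$ of~$\CA$.
Thus $\overline\rho$ sends a spanning family of $\CE/N$ to a basis of~$\CA$.
It follows that this family is a basis and that $\overline\rho$ is a bijection
onto~$\CA$. In particular $N=\Ker(\rho)$, so $N$ is a two-sided ideal and
$\overline\rho$ is a homomorphism of algebras.
In view of Proposition~\ref{matrices}, this proves (b) and~(c).

Finally, $NM=0$ means that $N\CE_d\subseteq\CE_{d+1}$ for all~$d$. Hence
$$N^{n^2-n+1}=N^{n^2-n+1}\CE_n\subseteq\CE_{n^2+1}=0\,,$$
which completes the proof of~(a).
\end{proof}

\begin{remark}\label{idempotents}
Let $f_R\in\CP$ correspond to $p_R\in\CA$. By Lemma~\ref{projections}(a), we have
$R=\sum_{T\supseteq R}f_T$ in~$\CP$ for every order~$R$.
The idempotents defined by means of the M\"obius function in \cite[Theorem~6.2]{BT1}
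satisfy the same unitriangular system, so they are our elements~$f_R$.
\end{remark}


\section{Simple modules}

\noindent
We end by deducing Theorems 8.1 and~8.4 and Proposition~8.5 of~\cite{BT1}.
For $R\in\CO$, the idempotent $f_R$ commutes with~$\Sigma_R$, so $\CP f_R$ is a
$(\CP,k\Sigma_R)$-bimodule. Given a left $k\Sigma_R$-module~$V$, put
$$S_{R,V}=\CP f_R\otimes_{k\Sigma_R}V\,.$$

\begin{theorem}\label{simple}
Suppose that $k$ is a field.
\begin{itemize}
\item[(a)] As $R$ runs through $[\Sigma\backslash\CO]$ and $V$ through the isomorphism
classes of simple $k\Sigma_R$-modules, $S_{R,V}$ runs exactly once through the
isomorphism classes of simple $\CE$-modules. Its dimension is
$|\Sigma:\Sigma_R|\dim(V)$.
\item[(b)] $J(\CE)$ is the inverse image in~$\CE$ of
$\prod_{R\in[\Sigma\backslash\CO]} M_{|\Sigma:\Sigma_R|}\big(J(k\Sigma_R)\big)$.
If $n!$ is nonzero in~$k$, then $\CP$ is semisimple and $J(\CE)=N$.
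\end{itemize}
\end{theorem}

\begin{proof}
As $N$ is nilpotent, $\CE$ and $\CP$ have the same simple modules and $J(\CE)/N=J(\CP)$.
For any ring~$B$, the simple $M_m(B)$-modules are the modules of columns $V^m$, with $V$
a simple $B$-module determined up to isomorphism, and $J(M_m(B))=M_m(J(B))$.
We apply this to the factors in Theorem~\ref{main}(c).
In the factor indexed by~$R$, where $m=|\Sigma:\Sigma_R|$, the idempotent $f_R$ is the
matrix unit $e_R(1,1,1)$. So $\CP f_R$ is the bimodule of columns $(k\Sigma_R)^m$, and
$S_{R,V}\cong V^m$. The last assertion is a consequence of Maschke's theorem.
\end{proof}

The action of an arbitrary relation on $S_{R,V}$ is determined by its action
on~$\CP f_R$, which can be described over any commutative ring~$k$.

\begin{proposition}\label{formula}
Let $R\in\CO$. The elements $\sigma f_R$, for $\sigma\in\Sigma$, form a $k$-basis
of~$\CP f_R$, and every relation $Q$ on~$X$ acts by
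$$Q\cdot\sigma f_R=\begin{cases}
\tau\sigma f_R &\text{if } \Delta\subseteq\tau^{-1}Q\subseteq\ls\sigma R
\text{ for some } \tau\in\Sigma\,,\\
0&\text{otherwise}\,.\end{cases}$$
\end{proposition}

\begin{proof}
By Lemma~\ref{projections}, the elements $\sigma f_T$, for $\sigma\in\Sigma$ and
$T\in\CO$, form a basis of~$\CP$. Multiplying on the right by~$f_R$ gives the first
assertion. If $Q$ contains no permutation, then $Q$ is zero in~$\CE$ by
Lemma~\ref{basic}(b). Otherwise, let $\tau$ be any permutation contained in~$Q$.
Then $\tau^{-1}Q$ is reflexive and
$Q\cdot\sigma f_R=\tau\,(\tau^{-1}Q)\,f_{\ls\sigma R}\,\sigma$.
By Lemma~\ref{projections}, this equals $\tau\sigma f_R$ if
$\tau^{-1}Q\subseteq\ls\sigma R$, and is zero if not.
\end{proof}


\begin{thebibliography}{AMSV}

\bibitem[AMSV]{AMSV}
J.~Almeida, S.~Margolis, B.~Steinberg, M.~Volkov.
Representation theory of finite semigroups, semigroup radicals and formal language theory,
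{\it Trans. Amer. Math. Soc.} 361 (2009), 1429--1461.

\bibitem[BT1]{BT1}
S.~Bouc, J.~Th\'evenaz.
The algebra of essential relations on a finite set,
{\it J. reine angew. Math.} 712 (2016), 225--250.
Results are numbered here as in arXiv:1310.7695.

\bibitem[BT2]{BT2}
S.~Bouc, J.~Th\'evenaz.
The algebra of Boolean matrices, correspondence functors, and simplicity,
arXiv:1902.05422.

\bibitem[DHST]{DHST}
T.~Denton, F.~Hivert, A.~Schilling, N.~M.~Thi\'ery.
On the representation theory of finite $\mathcal J$-trivial monoids,
{\it S\'em. Lothar. Combin.} 64 (2011), Article B64d.

\bibitem[GMS]{GMS}
O.~Ganyushkin, V.~Mazorchuk, B.~Steinberg.
On the irreducible representations of a finite semigroup,
{\it Proc. Amer. Math. Soc.} 137 (2009), 3585--3592.

\bibitem[GV]{GV}
A.~M.~Gaysin, M.~V.~Volkov.
Block-groups and Hall relations, arXiv:2009.05627.

\bibitem[Ha]{Ha}
P.~Hall.
On representatives of subsets,
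{\it J. London Math. Soc.} 10 (1935), 26--30.

\bibitem[MP]{MP}
J.~S.~Montague, R.~J.~Plemmons.
Maximal subgroups of the semigroup of relations,
{\it J. Algebra} 13 (1969), 575--587.

\bibitem[So]{So}
L.~Solomon.
The Burnside algebra of a finite group,
{\it J. Combin. Theory} 2 (1967), 603--615.

\bibitem[St]{St}
B.~Steinberg.
M\"obius functions and semigroup representation theory II: Character formulas and multiplicities,
{\it Adv. Math.} 217 (2008), 1521--1557.

\end{thebibliography}

\end{document}
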